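\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{All exact amplitude correspondences between generalized NLS equations and the KdV equation, and rigidity for the BBM equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all smooth nonvanishing solutions $\psi$ of nonlinear Schr\"odinger (NLS) equations for which $u=|\psi|^{2/p}$ solves the Korteweg-de Vries (KdV) equation on a connected open set. The nonlinearity and the exponent $p>0$ are arbitrary, and no ansatz or boundary condition is imposed. Either $u$ is a traveling wave, or $p=2$ and $u$ is a translate of the fan $x/6t$. In both cases we determine the phase and the nonlinearity. For the Benjamin-Bona-Mahony (BBM) equation in equal-width form, we prove that a solitonic or faster decaying tail at one instant forces $u$ to be a single soliton.
\end{abstract}

\maketitle

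\noindent {\bf 1. Introduction}\\

The NLS and KdV equations are the basic models for envelope waves and for long waves, and the links between them have been studied for decades. Most of these links are asymptotic: KdV governs small, long perturbations of a constant NLS background \cite{BGSS,CR,Wegner}. Exact links are known for the generalized NLS equation
\begin{equation}\label{nls}
i\psi_t+\psi_{xx}+f(|\psi|)\psi=0~,
\end{equation}
where $f$ is real. Fedele and Schamel \cite{FS} related the density $|\psi|^2$ to KdV waves under hypotheses on the form of the current velocity; see also \cite{VGFD}. Reyes, Guti\'errez-Ruiz, Mancas and Rosu \cite{RGMR} built a family of equations (\ref{nls}) with ${\rm sech}^p$ solitons. For $p=2$ they identified the soliton amplitude with the solitons of
\begin{align}
u_t+6uu_x+u_{xxx}&=0\qquad\text{(KdV)}~,\label{kdv}\\
u_t+6uu_x-u_{xxt}&=0\qquad\text{(BBM)}~.\label{bbm}
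\end{align}
These exact results start from an ansatz. They leave open whether multisolitons, multiphase waves or other solutions of (\ref{kdv}) and (\ref{bbm}) can be NLS amplitudes for a suitable $f$.

This paper has two aims. The first is to find every $p>0$, every $f$ and every local solution $\psi$ of (\ref{nls}) such that
\begin{equation}\label{u}
u=|\psi|^{2/p}
\end{equation}
solves KdV. The substitution (\ref{u}) turns ${\rm sech}^p$ into ${\rm sech}^2$, and it includes both the density ($p=1$) and the amplitude ($p=2$). The second aim is to answer the same question for BBM solutions with a solitonic tail.

Our normalization loses nothing. The scaling symmetries of (\ref{kdv}) and (\ref{bbm}) allow any positive dispersion coefficient in (\ref{nls}) to be set to one. A positive factor in (\ref{u}) and a constant potential $V_0$ are absorbed in $\psi$ and $f$. The `nongauge' soliton of \cite{RGMR} is therefore included; in the notation of that paper it is $e^{-iV_0t/\hbar}$ times the standard soliton with $\alpha=V_0/\hbar$.

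\bigskip

\noindent {\bf 2. The amplitude as a coordinate}\\

Where $\psi\ne0$, write $\psi=Ae^{i\theta}$, $A=u^{p/2}$, $w=2\theta_x$ and $F(u)=f(u^{p/2})$. Equation (\ref{nls}) gives the Madelung system
\begin{equation}\label{mad}
u_t+wu_x+\frac{u}{p}w_x=0~,\qquad
w_t+ww_x=2\Big(\frac{A_{xx}}{A}+F(u)\Big)_x~.
\end{equation}
Conversely, a solution of (\ref{mad}) yields $\psi$ locally through $\theta_x=w/2$ and $\theta_t=A_{xx}/A+F-w^2/4$. If $\psi$ is smooth, the last relation shows that $F$ is smooth near any value taken by $u$ at a point with $u_x\neq0$.

Near such a point we use $(u,t)$ as coordinates. A prime denotes $\partial_u$, the symbol $T$ denotes the time derivative at fixed $u$, and a dot denotes the derivative of a function of $t$ alone. Put
$$
s=x'=\frac1{u_x}~,\qquad y=u_x^2=s^{-2}~,\qquad c=Tx=-\frac{u_t}{u_x}~.
$$
Then $\partial_x=s^{-1}\partial_u$, $\partial_t=T-c\,\partial_x$, $u_{xx}=y'/2$ and $u_{xxx}=u_xy''/2$. The compatibility of $s$ and $c$, the first equation in (\ref{mad}), and KdV become respectively
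\begin{equation}\label{hod}
Ts=c'~,\qquad w+\frac up w'=c~,\qquad c=6u+\frac12y''~.
\end{equation}
The second equation in (\ref{mad}) becomes
\begin{equation}\label{Phi}
\Phi:=s\,Tw-\frac up\,w'^2-(My)'=2F'(u)~,\qquad
My:=\frac p2\Big(\frac{y'}{u}+(p-2)\frac{y}{u^2}\Big)~.
\end{equation}
Thus a nonlinearity exists locally exactly when $T\Phi=0$. This condition does not contain $f$.

\bigskip

\noindent {\bf 3. Two families of generalized NLS equations}\\

We first solve $T\Phi=0$ for two types of positive KdV solution. A nonconstant traveling wave $u=u(x-vt)$ satisfies
\begin{equation}\label{tw}
u_x^2=-2u^3+vu^2+\beta u+\gamma
\end{equation}
with real constants $v,\beta,\gamma$. Here $c=v$, so $w=v+j(t)u^{-p}$. The only terms of $\Phi$ that can depend on $t$ are $j_t\,su^{-p}-pj^2u^{-2p-1}$. The functions $su^{-p}$ and $u^{-2p-1}$ are linearly independent, since otherwise $y$ would be a single power of $u$, namely $-2u^3<0$. Hence $j$ is constant, and integrating (\ref{Phi}) gives
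\begin{equation}\label{fam1}
w=v+\frac{j}{u^{p}}~,\qquad
F=F_0+\frac{p(p+1)}2u-\frac{p(p-1)\beta}{4u}-\frac{p(p-2)\gamma}{4u^2}+\frac{j^2}{4u^{2p}}~.
\end{equation}
The choice $\beta=\gamma=j=0$ gives the ${\rm sech}^p$ family of \cite{RGMR}.

Substitution in (\ref{kdv}) shows that a nonconstant solution which is affine in $x$ is a fan,
\begin{equation}\label{fan}
u=\frac{x-x_0}{6(t-t_0)}~.
\end{equation}
Take $x_0=t_0=0$. Then $s=6t$, $c=6u$ and $w=6pu/(p+1)+j(t)u^{-p}$, so that
$$
\Phi=-\frac{36p\,u}{(p+1)^2}+\Big(6tj_t+\frac{12pj}{p+1}\Big)u^{-p}-pj^2u^{-2p-1}+\frac{p(p-2)}{36t^2}u^{-3}~.
$$
For $p=1$ we would need $j=j_0+j_1/t$ with $j^2+1/(36t^2)$ constant, which is impossible for real $j$. For $p\ne1$ the third term makes $j$ constant, and the last term then forces $p=2$. We obtain
\begin{equation}\label{fam2}
p=2~,\qquad w=4u+\frac{j}{u^{2}}~,\qquad F=F_0-2u^2-\frac{4j}{u}+\frac{j^2}{4u^4}~.
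\end{equation}
For $j=F_0=0$ this is the classical rarefaction wave $\psi=(x/6t)e^{ix^2/6t}$ of the defocusing cubic equation $i\psi_t+\psi_{xx}-2|\psi|^2\psi=0$ (see \cite{EH} for such waves). The correspondence of \cite{RGMR} therefore has a nontraveling instance.

\bigskip

\noindent {\bf 4. Connection with the KdV equation: the list is complete}\\

\noindent{\bf Theorem 1.} {\em Let $p>0$, let $f$ be any real function, and let $\psi$ be a smooth nonvanishing solution of (\ref{nls}) on a connected open set $\Omega\subset\mathbb R^2$. Suppose that $u=|\psi|^{2/p}$ is a nonconstant solution of KdV. Then either $u$ is a traveling wave (\ref{tw}) and (\ref{fam1}) holds, or $u$ is a fan (\ref{fan}) and (\ref{fam2}) holds. The formulas for $F$ are meant on the range of $u$. Conversely, all these data locally define solutions of (\ref{nls}).}

\medskip

By Section 3, it remains to show that $u$ is a traveling wave or a fan. We use a theorem of Domrin \cite{Domrin} (see also \cite[Sec.~III]{DSS}): {\em a holomorphic solution of KdV on a bidisk $D_1\times D_2\subset\mathbb C_x\times\mathbb C_t$ extends meromorphically to $\mathbb C\times D_2$.} Expansion at a movable pole goes back, for partial differential equations, to Weiss, Tabor and Carnevale \cite{WTC}. The strategy of treating entire solutions by a growth estimate and the others by Laurent series is familiar for ordinary differential equations \cite{Eremenko}. In steps (a)--(d) we start from a point of $\Omega$ where $u_x\ne0$.

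\medskip
\noindent{\em (a) Analyticity.} Put $Y=u_x$. Equations (\ref{hod}) and (\ref{Phi}) give
$$
Y'=\frac{y'}{2Y}~,\qquad y''=2c-12u~,\qquad TY=-Y^2c'~,\qquad Tw=YG~,
$$
where $c=w+uw'/p$, and $G=2F'+uw'^2/p+(My)'$ is a function of $u,Y,y',w,w'$. Applying $T$ to the second equation, we find
$$
-(Y^3c')''=\Big(1+\frac up\partial_u\Big)(YG)~.
$$
This can be solved for $w''''$. Hence $Z=(Y,y',w,w',w'',w''')$ satisfies closed systems $Z'=P(u,Z)$ and $TZ=Q(u,Z)$. Their right sides are polynomials in $Z$ and $1/Y$ with coefficients smooth in $u$. By the second system, $Z$ extends holomorphically to a fixed disk in $t$, and it depends smoothly on $u$ near the initial value $u_0$.

The equation $y'''=2T(y^{-1/2})-12$ persists for these complex times. The Cauchy-Kovalevskaya theorem gives an analytic solution $\tilde y$ with the same values of $y,y',y''$ at $u=u_0$. The difference $d=y-\tilde y$ has zero Cauchy data and satisfies $d'''=T(bd)$, where $b$ is bounded and holomorphic in $t$. Iterate the integral form of this equation $N$ times, using Cauchy's estimate on $N$ equally spaced nested disks. On a smaller disk this gives
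$$
|d|\le C\,\frac{(CN)^N|u-u_0|^{3N}}{(3N)!}\longrightarrow0~.
$$
So $y$ is analytic. By (\ref{hod}), so are $c$, $w$ and $x(u,t)$. Thus $u$ and $w$ extend holomorphically to a bidisk $D_1\times D_2$ on which $uu_x\neq0$, and $u$ extends meromorphically to $\mathbb C\times D_2$.

\medskip
\noindent{\em (b) Solutions without poles.} Suppose that $u$ is holomorphic on $\mathbb C\times D_2$. Integrating KdV gives
$$
3u^2=-u_{xx}-\int_0^xu_t\,dx+g(t)
$$
with $g$ holomorphic. Fix a disk $|t-t_1|\le2\tau$ in $D_2$, with $\tau\le1$. For $r\ge1$ and $0\le\sigma\le\tau$, let $m(\sigma)$ be the maximum of $1+|u|$ on $|x|\le r+\sigma$, $|t-t_1|\le\tau+\sigma$. Cauchy's estimates give
$$
m(\sigma)^2\le Cr\delta^{-2}m(\sigma+\delta)\qquad(0<\delta\le\tau-\sigma)~,
$$
with $C$ independent of $r$. Iterating with $\delta=\tau/2,\tau/4,\dots$, we obtain
$$
m(0)\le\prod_{n\ge1}(Cr\,4^n/\tau^2)^{2^{-n}}=C'r~.
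$$
So $u$ is affine in $x$, and it is a fan.

\medskip
\noindent{\em (c) Expansion at a pole.} Suppose now that $u$ has poles. The polar set contains no line $t={\rm const}$, because it misses $D_1\times D_2$. Near a generic point it is a graph $x=X(t)$. The most singular terms of KdV give $u=-2(x-X)^{-2}\big(1+O(x-X)\big)$ there.

The first equation in (\ref{mad}) is a linear differential equation in $x$ for $w$. It continues $w$ to the vicinity of the pole along a path that avoids the zeros and poles of $u$. The identity $T\Phi=0$ is a rational relation among $u$, $w$ and their derivatives, so it survives the continuation.

For the rest of (c) and (d), we replace $u$ by $U=-u/2$ in the definitions of the prime, $s$, $y$, $M$ and $\Phi$. The equations (\ref{hod}) and $T\Phi=0$ keep their form, except that $6u$ becomes $-12U$. Choose the branch $U^{-1/2}=-(x-X)+\dots$, which together with $t$ is a holomorphic coordinate system. We get a convergent series
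$$
s=\sum_{k=3/2,\,2,\,5/2,\dots}s_k(t)U^{-k}~,\qquad s_{3/2}=\frac12~.
$$
Since $y'''=24+2Ts=24+O(U^{-2})$, the series for $y=s^{-2}$ has no terms $U^{5/2}$ or $U^{3/2}$. Hence $s_2=s_3=0$, and we omit $k=2,3$ from all sums. Integration of (\ref{hod}) now gives
\begin{align}
y&=4U^3+vU^2+\beta U+\gamma+\sum_k\frac{2\dot s_k\,U^{3-k}}{(1-k)(2-k)(3-k)}~,\label{y}\\
w&=v+JU^{-p}+h~,\qquad h=\sum_k\frac{p\,\dot s_k\,U^{1-k}}{(1-k)(p+1-k)}~.\label{w}
\end{align}
Here $v,\beta,\gamma,J$ are holomorphic functions of $t$. If $k=p+1$ occurs in (\ref{w}), that term is replaced by $-\dot s_kU^{-p}\log U$. Expanding $s=y^{-1/2}$, we find
\begin{equation}\label{sk}
s_{5/2}=-\frac v{16}~,\quad s_{7/2}=-\frac\beta{16}+\frac{3v^2}{256}~,\quad s_4=\frac{\dot v}{48}~,\quad
s_{9/2}=-\frac\gamma{16}+\frac{3v\beta}{128}-\frac{5v^3}{2048}~.
\end{equation}
When $v$ is constant, $s_5=\dot s_{7/2}/15$, and $s_{11/2}$ is a linear combination of $v\gamma$, $\beta^2$, $v^2\beta$ and $v^4$.

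In general, $s_k$ is a polynomial in $v,\beta,\gamma$ and the $\dot s_l$ with $l\le k-3/2$. If $v,\beta,\gamma$ are constant, induction therefore gives $Ts=0$, and so $c=v$. Then $u_t+vu_x=0$ everywhere by analytic continuation, and $v$ is real because $u$ is real on $\Omega$. It thus suffices to prove that {\em $v$, $\beta$ and $\gamma$ are constant}.

Insert (\ref{y}) and (\ref{w}) into (\ref{Phi}), using $(MU^n)'=\frac p2(p-2+n)(n-2)U^{n-3}$. The result is
\begin{equation}\label{exp}
\Phi=-2p(p+1)+\frac{p(p-1)\beta}{2U^2}+\frac{p(p-2)\gamma}{U^3}+\sum_k(\dot v\,s_k+\ell_k\dot s_k)U^{-k}+R+S~,
\end{equation}
where
$$
\ell_k=\frac{p(k-p-1)}{(k-2)(k-3)}~,\qquad R=s\,Th-\frac Up h'^2~,\qquad
S=U^{-p}(\dot Js+2Jh')-pJ^2U^{-2p-1}~.
$$
Up to logarithms, $R=O(U^{-3})$. If $\ddot v=0$, then $R=O(U^{-4})$ up to logarithms, and $R$ has no term $U^{-9/2}$. Let $[k]$ denote the coefficient of $U^{-k}$ in (\ref{exp}). The condition $T\Phi=0$ implies that {\em every $[k]$ is constant in $t$}.

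\medskip
\noindent{\em (d) Comparison of coefficients.} Apart from the contribution of $S$, we have
$$
[3/2]=\frac{\dot v}{2}~,\qquad [5/2]=-\frac{\dot v\,(v+\ell_{5/2})}{16}~.
$$
If $S$ contributes only constants to these two coefficients, then $\ddot v=0$ and $\dot v^2=0$, so $v$ is constant. If $S$ also contributes only constants to $[2]$ and $[3]$, then $(p-1)\beta$ and $(p-2)\gamma$ are constant. Now $S$ contributes nothing to these four coefficients unless $p\in\{\frac14,\frac12,\frac34,1,\frac32\}$. Only these five exponents and $p=2$ remain.

\smallskip
{\em The cases $p=1/4$ and $p=3/4$.} Here $[p+3/2]=\dot J/2$, so $J$ is affine in $t$. If $J$ is constant, the preceding argument applies. Suppose that $\dot J\ne0$.

For $p=3/4$, the coefficient $[3/2]$ gives $\ddot v=0$. Then $[5/2]$ is $-3J^2/4$ plus an affine function, so it is not constant.

For $p=1/4$, we have $[3/2]=\dot v/2-J^2/4$, so $v$ is a polynomial of degree three. Then $[11/4]=-(\dot Jv-\frac25J\dot v)/16$ has degree three, since $1-\frac65\neq0$. Both cases are contradictory.

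\smallskip
{\em The case $p=3/2$.} Since $S=O(U^{-3})$, both $v$ and $\beta$ are constant. Then
$$
[9/2]=-\frac{\ell_{9/2}\dot\gamma}{16}~,\qquad [3]=\frac{\dot J}2-\frac{3\gamma}4~,\qquad [4]=-\frac{v\dot J}{16}-\frac32J^2~.
$$
The first makes $\gamma$ affine, and the second makes $J$ a polynomial. The third then makes $J$ constant. Returning to $[3]$, we see that $\gamma$ is constant.

\smallskip
{\em The case $p=1/2$.} As $s_2=s_3=0$, the term $S$ does not enter $[3/2]$, $[5/2]$ or $[7/2]$. So $v$ is constant and $s_4=0$, and $S$ does not enter $[9/2]$ either. From $[7/2]$ and $[9/2]$, both $\beta$ and $\gamma$ are affine. Furthermore,
$$
[2]=\frac{\dot J-J^2}2-\frac\beta8~,\qquad [3]=-\frac{v\dot J}{16}-\frac{3\gamma}4~,\qquad [4]=\dot Js_{7/2}-\frac12J\dot s_{7/2}~.
$$
If $J$ is constant, so are $\beta$ and $\gamma$. Otherwise $J$ is not a polynomial, because $\dot J-J^2$ is affine. Then $[3]$ forces $v=0$ and $\dot\gamma=0$. If $\dot\beta\ne0$, then $[4]$ gives $J=C_1+C_2\sqrt{s_{7/2}}$ with $C_2\ne0$. In that case $\dot J-J^2$ continues to a function that is unbounded at the zero of $s_{7/2}$, so it is not affine. Hence $\dot\beta=0$.

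\smallskip
{\em The case $p=2$.} We know that $v$ and $\beta$ are constant. The coefficients $[7/2]=\dot J/2$ and $[9/2]=\ell_{9/2}\dot s_{9/2}+\dot Js_{5/2}$ show that $\gamma$ is affine. Then $[5]=-2J^2$, so $J$ is constant. We finish this case below.

\smallskip
{\em The case $p=1$.} The coefficients $[3/2]$, $[5/2]$, $[3]$ and $[4]$ give in turn
$$
\ddot v=0~,\qquad \ddot J=\frac{\dot v^2}8~,\qquad \gamma+J^2={\rm const}~,\qquad \ddot s_{7/2}={\rm const}~.
$$
If $\dot v\ne0$, then $J$ has degree two and $\beta$ has degree at most two. By (\ref{sk}), $s_{9/2}$ has degree four. In
$$
[9/2]=\dot v\,s_{9/2}+\frac23\dot s_{9/2}+\dot Js_{7/2}-\frac43J\dot s_{7/2}
$$
the first term then has degree four and the others have degree at most three, which is impossible. So $v$ is constant and $J$ is affine.

Next, $[7/2]=2\dot s_{7/2}+\dot Js_{5/2}$ makes $\beta$ affine. Hence $s_5$ is constant, $s_{9/2}-J^2/16$ is affine, and $s_{11/2}$ has degree at most two. It follows that
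$$
[11/2]=\frac25\dot s_{11/2}+\dot Js_{9/2}-\frac45J\dot s_{9/2}=-\frac3{80}\dot JJ^2+\text{an affine function}~.
$$
Thus $J$ and $\gamma$ are constant.

\smallskip
{\em End of the cases $p=1$ and $p=2$.} In both cases $v$, $J$, $(p-1)\beta$ and $(p-2)\gamma$ are constant, and $\beta,\gamma$ are affine. Suppose that $T^2s\not\equiv0$, and let $k$ be the least index with $\ddot s_k\not\equiv0$. Then $Th$ and $T^2h$ are $O(U^{1-k})$, so $TR$ and $TS$ are $O(U^{-k-1/2})$. Therefore
$$
0=T\Phi=\ell_k\ddot s_kU^{-k}+O(U^{-k-1/2})~.
$$
This is impossible, since $k\notin\{2,3\}$ implies $\ell_k\ne0$. Hence $T^2s=0$, and (\ref{y}) gives $T^2y=0$. Finally,
$$
0=T^2(y^{-1/2})=\frac34y^{-5/2}(Ty)^2~.
$$
So $Ty=0$, and $\beta$ and $\gamma$ are constant.

\medskip
\noindent{\em (e) From local to global.} We have shown that $u$ is a traveling wave or a fan near every point with $u_x\ne0$. Near a point with $u_x=0\ne u_{xx}$, the zeros of $u_x$ form a smooth curve. On each side of the curve $u$ is a traveling wave, because the slope of a fan does not tend to zero at a finite point. Traveling waves of KdV are meromorphic functions of $x-vt$. The two waves have the same Taylor series at the point, so they agree.

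Consequently $u$ equals a single nonconstant traveling wave or fan on each component of the set $\{(u_x,u_{xx})\ne(0,0)\}$. This set is nonempty because $u$ is nonconstant. For such solutions $u_x$ and $u_{xx}$ have no common zero, so the component is closed in $\Omega$ and equals $\Omega$. This proves Theorem 1.

\medskip

In particular, an $N$-soliton solution of KdV with $N\ge2$ cannot equal a power $|\psi|^{2/p}$ on any open set, whatever the nonlinearity. The same holds for any finite-gap solution that is not a traveling wave.

For the power law $F=F_0+p(p+1)u/2$ of \cite{RGMR}, the last three terms of $F$ in (\ref{fam1}) must cancel. This leaves only the soliton, except for three exponents where cnoidal waves also occur:
$$
p=2,\ \ \beta=j=0~;\qquad p=1,\ \ \gamma=-j^2~;\qquad p=\tfrac12,\ \ \gamma=0,\ \ \beta=-4j^2~.
$$

\bigskip

\noindent {\bf 5. Connection with the BBM equation}\\

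Equation (\ref{bbm}) is the form of the BBM equation \cite{BBM} used in \cite{RGMR}, also called the equal-width equation. Domrin's theorem does not apply to it, so we work at $x=+\infty$ instead of at a pole. All its solitons decay like $e^{-x}$. The tail condition below includes any finite sum of positive solitons plus a faster decaying perturbation.

\medskip
\noindent{\bf Theorem 2.} {\em Let $p>0$ and let $F$ be smooth on $[0,\infty)$. Let $\psi\not\equiv0$ be a smooth solution of (\ref{nls}) on $\mathbb R\times[0,\tau]$ with $\psi_x$ bounded. Suppose that $u=|\psi|^{2/p}$ is smooth, is bounded with all its derivatives, and solves (\ref{bbm}). Suppose also that
$$
u(x,0)=a_0e^{-x}+O(e^{-(1+\varepsilon)x})\qquad(x\to+\infty)
$$
for some $a_0\ge0$ and $\varepsilon>0$. Then, for some $v>0$ and $x_0$,}
\begin{equation}\label{sol}
u=\frac v2\,{\rm sech}^2\frac{x-vt-x_0}2~,\qquad w=v~,\qquad
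F(u)=F(0)+\frac{p(p+1)}{2v}\,u\quad\Big(0\le u\le\frac v2\Big)~.
\end{equation}

\medskip
\noindent{\em (a) The tail.} Inverting $1-\partial_x^2$ in (\ref{bbm}) gives
$$
u_t(x,t)=\frac32\int_{\mathbb R}{\rm sgn}(x-\xi)\,e^{-|x-\xi|}u(\xi,t)^2\,d\xi~.
$$
Gronwall's inequality shows that $u(\cdot,t)\not\equiv0$ for every $t$. With the weights $\min(1+e^{3x/4},N)$ and $N\to\infty$, it also gives $u=O(e^{-3x/4})$. The integral formula then yields $u_t=b(t)e^{-x}+O(e^{-3x/2})$, where $b=\frac32\int e^\xi u^2d\xi>0$. On any compact interval of times in $(0,\tau)$, we therefore have
$$
u=a(t)e^{-x}(1+r)~,\qquad a>0~,\qquad\dot a=b~,
$$
with $r$ decaying exponentially as $x\to+\infty$. Interpolation with the bounded derivatives of $u$ shows first that $a$ is smooth, and then that all derivatives of $r$ decay exponentially.

The current $u^pw=2\,{\rm Im}(\bar\psi\psi_x)$ tends to zero, so
\begin{equation}\label{cur}
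u^pw=\int_x^\infty(u^p)_t\,d\xi~.
\end{equation}
Hence $w\to\dot a/a$ and $\kappa:=u_x/u\to-1$ exponentially, with all derivatives. In terms of $q=-w\kappa-w_x/p$, the system (\ref{mad}) gives
\begin{equation}\label{evo}
u_t=qu~,\qquad\kappa_t=q_x~,\qquad w_t=-ww_x+p\kappa_{xx}+p^2\kappa\kappa_x+2uF'(u)\kappa~.
\end{equation}
Letting $x\to\infty$ in the last equation, we see that $\dot a/a$ is a constant $v>0$.

\medskip
\noindent{\em (b) An autonomous system in $x$.} After division by $u$, the BBM equation reads
$$
E:=q-(\partial_x+\kappa)^2q+6u\kappa=0~.
$$
This determines $w_{xxx}$. In $E_t=0$ we eliminate the time derivatives by (\ref{evo}), and $w_{xxx}$ and $w_{xxxx}$ by $E=E_x=0$. The result determines $\partial_x^5\kappa$. Together with $u_x=\kappa u$, this is a smooth autonomous system in $x$ for
$$
W=(u,\kappa,\kappa_x,\dots,\partial_x^4\kappa,w,w_x,w_{xx})~.
$$
Here $F$ is extended smoothly to $u<0$. For every $t$, the orbit $W(\cdot,t)$ converges exponentially to the same equilibrium $u=0$, $\kappa=-1$, $w=v$. It therefore lies on the stable manifold of that equilibrium.

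The equation for $u$ contributes the eigenvalue $-1$. On the invariant set $u=0$, consider a perturbation $(\delta\kappa,\delta w)e^{\mu x}$. The linearizations of $E$ and (\ref{evo}) are
\begin{gather*}
\delta E=(2-\mu)\big[v(1-\mu)\,\delta\kappa+\mu(1-\mu/p)\,\delta w\big]~,\\
\delta\kappa_t=-v\mu\,\delta\kappa+\mu(1-\mu/p)\,\delta w~,\qquad
\delta w_t=-v\mu\,\delta w+p\mu(\mu-p)\,\delta\kappa~.
\end{gather*}
The determinant of $\delta E=\delta E_t=0$ shows that the other eight eigenvalues are the roots of
$$
\mu(\mu-p)(\mu-2)^2\big[\mu^2(\mu-p)^2+v^2(\mu-1)^2\big]~.
$$
The quartic factor has no negative root, and its roots sum to $2p>0$. So the stable eigenvalues are $-1$ and at most one simple nonreal pair $\mu,\bar\mu$. For $p=1$ the roots of the quartic are $1,1,\pm iv$, and there is no such pair.

\medskip
\noindent{\em (c) Exclusion of an oscillating tail.} Suppose that the pair is present, so that $p\ne1$. By Sternberg's theorem \cite{Sternberg}, a smooth flow near a hyperbolic sink is smoothly conjugate to a polynomial flow containing only resonant terms. The stable manifold thus has coordinates $\zeta\in\mathbb R$ and $z\in\mathbb C$ in which
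$$
z_x=\mu z~,\qquad \zeta_x=-\zeta+C|z|^{2m}~,
$$
where $C=0$ unless $2m\,{\rm Re}\,\mu=-1$ for an integer $m$.

Hence $z=z_0(t)e^{\mu x}$. By Taylor's formula, $\kappa$ and $w$ have asymptotic expansions in exponentials, possibly multiplied by powers of $x$. These expansions can be differentiated and integrated term by term. Their exponents are $n_1\mu+n_2\bar\mu-n_3$ with integers $n_i\ge0$. Comparing real and imaginary parts shows that the exponents $\mu$ and $2\mu$ arise only from $z$ and $z^2$. In particular, they never arise from a term with a factor $u$.

From $\psi_x/\psi=(p\kappa+iw)/2$ and (\ref{nls}) we get
$$
\psi={\rm const}\cdot e^{\eta x+i(\eta^2+F(0))t}(1+\chi)~,\qquad \eta=\frac{-p+iv}2~,
$$
where $\chi\to0$. Both $r$ and $\chi$ have expansions of the same kind. For $n=1,2$, let $r_n$, $\chi_n^+$ and $\chi_n^-$ be the coefficients of $e^{n\mu x}$ in $r$, $\chi$ and $\bar\chi$. The nonlinear terms of (\ref{bbm}) and (\ref{nls}) carry an extra factor $u$, so they do not affect these coefficients. Therefore
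$$
r_n\propto e^{-vt}~,\qquad \chi_n^\pm\propto e^{\lambda_\pm(n\mu)t}~,\qquad \lambda_\pm(\nu)=-v\nu\pm i\nu(\nu-p)~.
$$
The identity $(1+r)^p=(1+\chi)(1+\bar\chi)$ gives
$$
pr_1=\chi_1^++\chi_1^-~,\qquad pr_2+\frac{p(p-1)}2r_1^2=\chi_2^++\chi_2^-+\chi_1^+\chi_1^-~.
$$

If $z_0\not\equiv0$, then $\chi_1^+$ and $\chi_1^-$ are not both zero. Since $\lambda_+(\mu)\ne\lambda_-(\mu)$, the first identity shows that exactly one of them, say $\chi_1^\sigma$, is nonzero. It also gives $r_1\ne0$ and $\lambda_\sigma(\mu)=-v$. The second identity then contains a nonzero multiple of $e^{-2vt}$, which only $\chi_2^+$ or $\chi_2^-$ can balance. So $\lambda_\pm(2\mu)=2\lambda_\sigma(\mu)$ for one choice of sign. This means $(2\mu-p)^2=(\mu-p)^2$, that is, $\mu=0$ or $\mu=2p/3$. Both contradict ${\rm Re}\,\mu<0$, and so $z_0\equiv0$.

\medskip
\noindent{\em (d) The soliton.} With or without the pair, the orbits $W(\cdot,t)$ lie on one invariant curve through the equilibrium. By continuity in $t$, they are translates of a single orbit. Since $a\propto e^{vt}$, the function $u$ depends only on $x-vt$ to the right of its last zero.

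There (\ref{bbm}) integrates to $vu_{xx}=vu-3u^2$, whose positive decaying solution is the soliton in (\ref{sol}). The soliton has no zero, so the formula holds on the whole line. Equation (\ref{cur}) gives $w=v$, and (\ref{Phi}) with $y=u^2-2u^3/v$ gives $2F'=p(p+1)/v$. The endpoints of the time interval follow by continuity. This proves Theorem 2.

\bigskip

\noindent {\bf 6. Conclusion}\\

We have classified the exact correspondences $u=|\psi|^{2/p}$ between generalized NLS equations and KdV, for every exponent and every nonlinearity. They consist of the traveling waves (\ref{tw}) with the nonlinearities (\ref{fam1}) and, for $p=2$ only, the fans (\ref{fan}) with the nonlinearities (\ref{fam2}). The correspondences of \cite{FS,RGMR} with KdV therefore cannot be extended to interacting waves.

For BBM, a solitonic or faster decaying tail on one side at one instant forces a single soliton. A given NLS equation admits at most one speed for it, namely $v=p(p+1)/(2F'(0))$, whereas one power-law equation carries KdV solitons of all speeds. The BBM result needs the hypothesis on the tail, and we do not obtain a local classification for that equation.

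\end{document}
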